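# Arbitrary phase synchronized clusters in weakly coupled chaotic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the wiring of a network of nearly identical chaotic logistic maps puts no restriction on its phase synchronized clusters. Take any connected network, any partition of its nodes, and a coupling strength $\epsilon\le 1/40$, where simulations find turbulence. An arbitrarily small detuning of the parameters creates an attracting periodic orbit whose clusters are exactly the blocks of the partition. (a) For nonlinear coupling at $\mu=4$ this holds at every such $\epsilon$, with bounds independent of the network. (b) For both linear and nonlinear coupling it holds near every point with $3.99<\mu\le4$ at which the synchronous map is mixing. All self-organized, driven and mixed patterns therefore occur as stable states.

---

Networks of chaotic units often break into groups that oscillate in step, and a basic question is how these groups depend on the wiring. Jalan and Amritkar [1] found two kinds of phase synchronized clusters in simulations of coupled logistic maps. *Self-organized* clusters contain most of the links, while *driven* clusters have most of the links between them. Below a critical coupling no clusters were seen [1,2]. A stability analysis was later given for small, complete and complete bipartite networks [3].

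The general theory of cluster synchronization treats nodes with identical trajectories. It requires a symmetry or an equitable partition of the network [4], so other patterns are imposed by changing the links [5]. Parameter mismatch is known to tame chaos and to stabilize synchrony in a number of systems [6], and periodic windows are known to favour synchronization of coupled maps [7]. Barreto, Hunt, Grebogi and Yorke [8] conjectured that periodic windows accumulate on high dimensional fragile chaos if there are as many parameters as positive Lyapunov exponents. These works do not tell us which phase synchronized patterns a given network can hold.

In this paper we show that it can hold all of them. No symmetry is needed and no link is changed. The mismatch can be arbitrarily small compared with the coupling, so the effect is not the persistence of a periodic state of the uncoupled maps. For these networks we obtain the accumulation of windows predicted in Ref. [8], with a window for each partition.

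Consider a connected undirected network with $N\ge2$ nodes, $N_c$ links, adjacency matrix $C$ and degrees $k_i$. Put $P_{ij}=C_{ij}/k_i$, $\delta=1-\epsilon$ and $f_\mu(x)=\mu x(1-x)$. The dynamics $x_{t+1}=F(x_t)$ on $[0,1]^N$ is

$$x^i_{t+1}=\delta f_{\mu_i}(x^i_t)+\epsilon\sum_jP_{ij}\,g_j(x^j_t).\tag{1}$$

The coupling is *linear* if $g_j(x)=x$ and *nonlinear* if $g_j=f_{\mu_j}$. For $\mu_i\equiv\mu$ this is the model of Ref. [1]. The diagonal, formed by the multiples of $\mathbf 1=(1,\dots,1)$, is then invariant. Up to a change of scale the dynamics on it is $f_\nu$, where $\nu=\delta\mu+\epsilon$ for linear coupling and $\nu=\mu$ for nonlinear coupling.

Let $c=1/2$. We call $\nu$ *mixing* if every subinterval of the core $[f_\nu^2(c),f_\nu(c)]$ eventually covers the core under iteration. Mixing parameters have one-sided Lebesgue density one at $\nu=4$ [9].

We use the phase distance of Ref. [1],

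$$d_{ij}=1-\frac{2n_{ij}}{n_i+n_j}.$$

Here $n_i$ counts the local minima of $x^i_t$ in one period, and $n_{ij}$ counts the simultaneous minima of nodes $i$ and $j$. We say that a partition of the nodes is *realized* if there is a linearly stable periodic orbit on which

- $x^i_{t+1}\ne x^i_t$ for all $i$ and $t$;
- $d_{ij}=0$ when $i$ and $j$ are in the same block;
- $d_{ij}>1/2$ when they are in different blocks.

Every orbit in its basin then has the same minima after a transient. The property also survives small changes of all parameters.

**Theorem.** *Take any partition of the nodes into $N_b$ blocks, any $0<\epsilon\le1/40$ and any $\eta>0$.*

*(a) For nonlinear coupling of strength $\epsilon$, the partition is realized for a nonempty open set of $(\mu_1,\dots,\mu_N)\in(4-\eta,4)^N$. The period is bounded in terms of $N_b$ and $\eta$. The basin and the parameter set contain balls, in the maximum norm, whose radii depend only on $N_b$ and $\eta$. Here $P$ may be any stochastic matrix, so the network may be weighted and directed.*

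*(b) For either coupling, let $3.99<\mu\le4$ and suppose that $\nu$ is mixing. Then the partition is realized for a nonempty open set of parameters $(\mu_1,\dots,\mu_N,\epsilon')$ with $\mu_i<4$, $|\mu_i-\mu|<\eta$ and $|\epsilon'-\epsilon|<\eta$.*

For linear coupling at $\mu=4$ we have $\nu=4-3\epsilon$. Part (b) then applies to a set of couplings of density one at $\epsilon=0$.

To see the geometric content, let $f_{inter}$ be the fraction of links joining different blocks. Any proper colouring of any network gives ideal driven clusters, with $f_{inter}=1$. Cutting any $j$ links of a tree gives $j+1$ ideal self-organized clusters. Every nonempty set of links of a tree is the boundary of a partition into two blocks, so two clusters already produce each value $f_{inter}=j/N_c$, $1\le j\le N_c$.

The simulations of Ref. [1] at $\mu=4$ showed a positive Lyapunov exponent whenever three or more clusters formed. By the theorem, this restriction does not survive arbitrarily small mismatch. Neither does the absence of clusters at weak coupling.

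We now turn to the proof. We first build a long orbit segment that carries the required pattern. We then use the $N$ node parameters to close it into a loop, through a point where all perturbations are erased.

The segment is built backward in time, in the spirit of the anti-integrable method [10]. Assume $3.99\le\mu_i\le4$ and $\epsilon\le1/40$, and use the maximum norm. Let

$$L=[0.15,0.51],\qquad M=[0.53,0.71],\qquad H=[0.84,0.967].$$

The equation $F(x)=y$ reads

$$x^i=\tfrac12\pm R_i,\qquad R_i=\Big(\frac14-\frac{y^i-\epsilon\bar g_i}{\delta\mu_i}\Big)^{1/2},\tag{2}$$

where $\bar g_i=\sum_jP_{ij}g_j(x^j)\in[0,1]$. The quotient subtracted from $1/4$ lies between $(y^i-0.025)/3.9$ and $y^i/3.89$. This gives the following bounds, whatever the neighbours do.

| $y^i$ in | $R_i$ in | sign | $x^i$ in |
|---|---|---|---|
| $L$ | $[0.344,\,0.467]$ | $+$ | $H$ |
| $M$ | $[0.259,\,0.348]$ | $-$ | $L$ |
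| $H$ | $[0.037,\,0.203]$ | $-$ | $[0.297,0.463]\subset L$ |
| $H$ | $[0.037,\,0.203]$ | $+$ | $M$ |

Choose for each node a row that matches $y^i$. As a function of $x\in[0,1]^N$, the right side of Eq. (2) has Lipschitz constant at most $4\epsilon/(2\cdot3.89\cdot0.037)<1/2$. Hence there is a unique solution $x$. It is Lipschitz in $y$ and in the $\mu_i$, with absolute constants.

Two backward steps, with all nodes first in $H$ and then in $L$, map $L^N$ into $\mathcal Q=[0.297,0.463]^N$. If we start in $\mathcal Q$, the first step has $0.36\le R_i\le0.425$, and so the second has $R_i\ge0.11$. At these points $DF$ stretches every vector by at least $7.5\min_iR_i$. Indeed $|f'_{\mu_i}|=2\mu_iR_i$, and the stretching is at least $\delta\min|f'_{\mu_i}|-\epsilon$ for linear coupling and $(1-2\epsilon)\min|f'_{\mu_i}|$ for nonlinear coupling.

Since $7.5^2\cdot0.36\cdot0.11>2$, the double step contracts $\mathcal Q$ by a factor $1/2$. Its fixed point $\mathbf q$ is a repelling point of period two of $F$. It depends smoothly on the $\mu_i$, with an absolute Lipschitz constant, and it is diagonal when they are equal.

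Assign distinct odd primes $p_a$ to the blocks, and let $T$ be a multiple of their product. Give each node of block $a$ the word of length $T$ made by repeating

$$(LH)^{(p_a-3)/2}\,LMH,$$

and put the common prefix $(LH)^n$ before all the words. By the table, every $y\in L^N$ has a preimage $Z_n(y)$ under $F^{2n+T}$ whose orbit follows these words. It is continuous in $y$ and the $\mu_i$, and

$$\|Z_n(y)-\mathbf q\|\le2^{-n}\qquad\text{for every }T.\tag{3}$$

Inside the segment a node has a minimum exactly when it is in $L$. For block $a$ this happens with frequency $\gamma_a=(p_a-1)/(2p_a)<1/2$. By the Chinese remainder theorem, blocks $a\neq b$ have simultaneous minima with frequency $\gamma_a\gamma_b$. Since $1-2\gamma_a\gamma_b/(\gamma_a+\gamma_b)>1/2$, there is a $\theta=\theta(N_b)>0$ with the following property.

$(\ast)$ *Suppose that a linearly stable periodic orbit consists of the $T$ steps of the words and at most $\theta T$ further steps. Suppose that in each further step all nodes rise or all nodes fall. Then the orbit realizes the partition.*

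Let us first prove part (a). Put $W=\delta I+\epsilon P$, so that $W\mathbf 1=\mathbf 1$ and $\|W^{-1}\|\le20/19$. For nonlinear coupling $DF(c\mathbf 1)=0$, so we aim to make $c\mathbf 1$ periodic.

Let $\phi(y)=(1-\sqrt{1-y})/2$ be the left inverse branch of $f_4$. On $[0,7/16]$ we have $\phi'\le1/3$ and $\phi(y)\ge y/4$. Put $v_0=(5-\sqrt5)/8$ and $v_{j+1}=\phi(v_j)$, so that $v_j\le3^{-j}$. When all $\mu_i=4$ we have $\mathbf q=v_0\mathbf 1$.

Take $J$ large, with $8v_J<\min(\eta,0.01)$. For $\boldsymbol\mu=(\mu_i)$ in the cube $\mathcal D=[4-8v_J,4]^N$ define

$$y_0=Z_J(c\mathbf 1),\qquad y^i_{j+1}=\phi\big(4(W^{-1}y_j)^i/\mu_i\big).$$

Then $F(y_{j+1})=F(\mathbf 1-y_{j+1})=y_j$. Let

$$e_j=\|y_j-v_j\mathbf 1\|/v_j,\qquad \zeta=\max_i(4/\mu_i-1)=O(3^{-J}).$$

As long as $e_j,\zeta\le0.1$, the argument of $\phi$ lies in $[0,7/16]$. It differs from $v_j$ by at most $(1.06e_j+1.11\zeta)v_j$. Therefore $e_{j+1}\le\frac32e_j+2\zeta$, and

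$$e_j\le(3/2)^j(e_0+4\zeta).$$

Equation (3) and the Lipschitz dependence of $\mathbf q$ give $e_0=O(2^{-J})$. So $e_j\le0.1$ for all $j\le J$, once $J$ exceeds an absolute constant.

The coordinates of $W^{-1}y_J$ then lie within $0.11v_J$ of $v_J$. Hence the continuous map $\boldsymbol\mu\mapsto4(\mathbf 1-W^{-1}y_J)$ sends $\mathcal D$ into $[4-4.5v_J,\,4-3.5v_J]^N\subset\mathcal D$. By Brouwer's theorem it has a fixed point. At that point $F(c\mathbf 1)=W\boldsymbol\mu/4=\mathbf 1-y_J$, and

$$c\mathbf 1\to\mathbf 1-y_J\to y_{J-1}\to\cdots\to y_0\to\cdots\to c\mathbf 1$$

is a cycle of length $3J+1+T$ with zero Jacobian.

Outside the words all nodes rise and fall together. Choosing the least admissible $T$ with $\theta T\ge3J+1$, we can apply $(\ast)$. The period, the lower bound on $|x^i_{t+1}-x^i_t|$, and the bounds on the first two derivatives of $F$ in $(x,\boldsymbol\mu)$ do not involve the network. This gives the uniform radii and proves (a).

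Next consider part (b). Write $f=f_\nu$ and $c_t=f^t(c)$. Let $q$ be the lower point of the 2-cycle of $f$. We use three known facts about the logistic family.

1. All cycles of a mixing map are repelling, since a nonrepelling cycle attracts an interval [11].
2. A logistic map with only repelling cycles shares its kneading sequence, the sequence of signs of $c_t-c$, with no other logistic map [12].
3. If the critical orbit lands on a repelling cycle, then [13]

$$\sum_{t\ge0}\frac{c_{t+1}}{Df^t(c_1)}\ne0.\tag{4}$$

The first two facts have a standard consequence. *If $\nu<4$ is mixing and $z$ is a periodic point in the core, then the critical orbit lands on the continuation of $z$ at parameters arbitrarily close to $\nu$.* Otherwise, over an interval of parameters, the preimages of $z$ move continuously and never meet any $c_t$, $t\ge0$. At $\nu$ they are dense in the core, so for each $t\ge1$ one of them separates $c_t$ from $c$. The kneading sequence is then constant on the interval, contrary to fact 2.

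Write $\mu_i=\mu(1+h_i)$, and denote the map by $F_h$ and its point of period two by $\mathbf q(h)$. From now on we use the mean $\langle w\rangle=\sum_ik_iw^i/(2N_c)$ and the norm $\|w\|^2=\langle w^2\rangle$. The matrix $P$ is self-adjoint for this norm. Its eigenvalues $\lambda$ lie in $[-1,1]$, and $\lambda=1$ is simple. The other eigenspaces span the transverse space $X=\{\xi:\langle\xi\rangle=0\}$.

For nonlinear coupling we may assume $\mu<4$, by part (a). Move $\mu$ slightly so that $c_{t_1}=q$ for some $t_1$. At $h=0$, the derivative of

$$h\mapsto F_h^{t_1}(c\mathbf 1)-\mathbf q(h)$$

acts on each eigenspace of $P$ as a scalar, which is a rational function of $\epsilon$. At $\epsilon=0$ the scalar equals $Df^{t_1-1}(c_1)$ times the sum (4). So the derivative is invertible after an arbitrarily small decrease of $\epsilon$.

A nondegenerate zero persists under uniformly small continuous perturbations, by degree theory. By Eq. (3), for large $n$ and every $T$, the equation $F_h^{t_1}(c\mathbf 1)=Z_n(c\mathbf 1)$ thus has a solution $h$ as small as we please. The resulting cycle has zero Jacobian. Its first $t_1$ steps stay close to a diagonal orbit containing no fixed point, so $(\ast)$ applies for large $T$.

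For linear coupling $DF$ never vanishes, and perturbations must be erased in another way. Rescale by $x=\nu w/(\delta\mu)$. Equation (1) becomes

$$F_h(w)=(1+h)\,b(w)+\epsilon Pw,\qquad b(s)=f(s)-\epsilon s,\tag{5}$$

with products taken node by node. We write $Z_n$ and $\mathbf q$ in the new variable as well. The scale factor lies between $1$ and $1.007$, so $w=c\mathbf 1$ corresponds to an interior point of $L^N$.

At $h=0$ and $w=s\mathbf 1$, the Jacobian multiplies the eigenspace of $\lambda$ by

$$a_\lambda(s)=f'(s)-\epsilon(1-\lambda).$$

For $h$ in that eigenspace, a diagonal orbit $s_t\mathbf 1$ is displaced to first order by $r_th$, where

$$r_{t+1}=a_\lambda(s_t)\,r_t+b(s_t).\tag{6}$$

We now treat $\nu$ and $\epsilon$ as the independent parameters. A slight decrease of $\epsilon$ at fixed $\nu$ gives $\epsilon<1/40$ and $3.99<\mu<4$. All later changes are arbitrarily small. Put $K=3/\theta$. The construction has four steps.

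(i) We first find a diagonal cycle that contracts all transverse directions strongly. We claim that in any open interval of couplings in $(0,1/40)$ there is an $\epsilon$, and a cycle $S$ of $f$ of some length $\ell$, such that

$$|\Lambda_\lambda|<e^{-K\ell}\quad\text{for all eigenvalues }\lambda\ne1,\qquad \Lambda_\lambda=\prod_{s\in S}a_\lambda(s).\tag{7}$$

We treat the eigenvalues one at a time, starting from any cycle in the core. Suppose that $S$ and $\epsilon$ satisfy (7) for some of them. Choose $K'>K$, a small interval $E$ about $\epsilon$, and a small closed interval $V$ about a point of $S$ with $f^\ell(V)\supset V$. We can arrange that, for the eigenvalues already treated,

$$\prod_{t<\ell}|a_\lambda(f^ts)|<e^{-K'\ell}\qquad(s\in V,\ \epsilon\in E).$$

Let $\lambda'\neq1$ be the next eigenvalue. As $\epsilon$ runs over $E$, the zero $s=c-\epsilon(1-\lambda')/(2\nu)$ of $a_{\lambda'}$ covers a closed interval $Y$ in the core. By mixing, $f^j(Y)\supset V$ and $f^j(V)\supset Y$ for some $j$.

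These coverings give, for every $m$, a point $y\in Y$ fixed by $f^{2j+m\ell}$ whose orbit makes $m$ consecutive returns to $V$ under $f^\ell$. For large $m$ this cycle satisfies (7) for the old eigenvalues throughout $E$. Now choose $\epsilon\in E$ with $a_{\lambda'}(y)=0$. Then $\Lambda_{\lambda'}=0$, and the claim follows by induction.

The final cycle has a point within $0.01$ of $c$, so it is neither a fixed point nor the 2-cycle. Fix $s_*\in S$. Mixing provides a heteroclinic orbit that leaves $S$ and lands on $q$. It also provides a homoclinic orbit that leaves the 2-cycle and lands on $q$. Both come from intervals whose images contain $q$ in their interior, so both persist under small changes of $\nu$.

Move $\nu$ slightly so that $c_{t_1}=s_*$ for some $t_1$, and keep it fixed from now on. The bounds (7) still hold on an interval of $\epsilon$. The two connecting orbits avoid $c$, because the critical orbit ends on $S$.

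(ii) We next choose $\epsilon$ in this interval so that certain quantities do not vanish. The first are

$$\tau=\sum_{t\ge0}\frac{b(c_t)}{Df^t(c_1)},\qquad \chi_\lambda=\sum_{t\ge0}\frac{\prod_{j<t}a_\lambda(c_j)^2}{Df^t(c_1)}\quad(\lambda\ne1).\tag{8}$$

The sum $\tau$ is affine in $\epsilon$, and is nonzero at $\epsilon=0$ by Eq. (4). The tail of $\chi_\lambda$ is geometric with ratio $\Lambda_\lambda^2/\Lambda_1$, so $\chi_\lambda$ is a rational function of $\epsilon$. At $\epsilon=0$ the ratio is $\Lambda_1\ne1$, and every term with $t\ge1$ carries the factor $a_\lambda(c)^2=\epsilon^2(1-\lambda)^2$. The rational function therefore equals $1$ there. So $\tau$ and the $\chi_\lambda$ vanish for only finitely many $\epsilon$.

The remaining quantities measure the response along the homoclinic orbit. Fix $\lambda\ne1$ and put $\kappa=\epsilon(1-\lambda)\le1/20$. Write two steps of Eq. (6) as $r\mapsto A(s)r+B(s)$. The multiplier of the 2-cycle is $\Gamma=4+2\nu-\nu^2<-3$, and the two slopes of $f$ on it add up to $-2$. Hence

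$$A(q)=\Gamma+2\kappa+\kappa^2,\qquad 1<|A(q)|<|\Gamma|\quad\text{for }\epsilon>0.\tag{9}$$

Let $s(z)$ be the entire linearizing function, with $s(\Gamma z)=f^2(s(z))$, $s(0)=q$ and $s'(0)=1$. The homoclinic orbit gives a real $z_*\ne0$ with $s(z_*)=q$ and $s'(z_*)\ne0$. The equation

$$U(\Gamma z)=A(s(z))\,U(z)+B(s(z))\tag{10}$$

has a solution $U(z)=\rho+\rho_1z+O(z^2)$, where

$$\rho=\frac{B(q)}{1-A(q)},\qquad \rho_1=\frac{A'(q)\rho+B'(q)}{\Gamma-A(q)}.$$

Here $\rho$ is the response of $\mathbf q(h)$ itself. To construct the solution, put

$$G(z)=A(s(z))(\rho+\rho_1z)+B(s(z))-\rho-\rho_1\Gamma z=O(z^2).$$

Then

$$U(z)=\rho+\rho_1z+\sum_{j\ge1}G(\Gamma^{-j}z)\prod_{i=1}^{j-1}A(s(\Gamma^{-i}z)),$$

and the series converges because $|A(q)|<\Gamma^2$.

This formula is affine in $\rho_1$. So $(\Gamma-A(q))U(z)$ is analytic in $\epsilon$ in a neighbourhood of $[0,1/40]$. At $\epsilon=0$ it solves the homogeneous form of Eq. (10) with $A=Df^2$. So does $zs'(z)$, and a homogeneous solution that is $O(z^2)$ must vanish. Its value at $\epsilon=0$ is therefore

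$$\big(A'(q)\rho+B'(q)\big)\,zs'(z).$$

At $\epsilon=0$ the coefficient is the $h$-derivative of the multiplier of the 2-cycle of $(1+h)f$. It equals $\nu\,d\Gamma/d\nu=2\nu(1-\nu)\ne0$.

Thus $U(z_*)-\rho$ has a pole at $\epsilon=0$, and has only finitely many zeros in $(0,1/40]$. We fix $\epsilon$ so that (7) holds and, for every eigenvalue $\lambda\ne1$,

$$\tau\ne0,\qquad\chi_\lambda\ne0,\qquad U(z_*)\ne\rho.\tag{11}$$

(iii) We now describe how orbits pass near $S$. Use coordinates $w=(s_*+\sigma)\mathbf 1+\xi$ with $\xi\in X$. Take a small box about $(0,0)$ and small $h$. The box is chosen so that, during the $\ell$ steps after each visit to it, all nodes rise and fall as $S$ does.

The derivative of $F_h^\ell$ on the box is close to a block diagonal matrix, which expands $\sigma$ by $|\Lambda_1|>1$ and contracts $\xi$ as in (7). We use the boundary value form of passage near a saddle [14]. Given a small initial $\xi$ and a small final value $u$ of $\sigma$, there is a unique orbit making $m$ iterations of $F_h^\ell$ in the box. Write its other two end coordinates as

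$$\sigma_{\rm initial}=\alpha_m(\xi,u,h),\qquad\xi_{\rm final}=\beta_m(\xi,u,h).$$

The orbit is obtained from the contraction principle, by solving for $\sigma$ backward and $\xi$ forward. This does not require $F_h$ to be invertible, and it works in a complex box too. As $m\to\infty$, the functions $\alpha_m$ and $\beta_m$ converge uniformly, and hence with their derivatives. The limits are the graphs $\alpha(\xi,h)$ and $\beta(u,h)$ of the local stable and unstable manifolds.

The cone $|d\sigma|>\|d\xi\|$ is forward invariant. A tangent vector that ends with $d\sigma=0$ therefore satisfies $|d\sigma|\le\|d\xi\|$ throughout. Since the inequalities (7) are strict, for a small enough box we get

$$\|\partial_\xi\beta_m\|\le e^{-K\ell m}.\tag{12}$$

Consider the entrance to the box. For $w$ near $c\mathbf 1$, let $(\sigma,\xi)$ be the coordinates of $F_h^{t_1}(w)$, and put

$$\Psi(w,h)=\sigma-\alpha(\xi,h).$$

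At $h=0$ the mean $s_t$ and the transverse part $\xi_t$ of an orbit obey $s_{t+1}=f(s_t)-\nu\|\xi_t\|^2$. To first order, $h$ adds $b(s_t)\langle h\rangle$ to the right side. Expand this recursion about $c_t$. Solving it forward up to time $t_1$ gives $\sigma$, and its bounded solution after $t_1$ gives $\alpha$. With $D=Df^{t_1-1}(c_1)\ne0$ and $\xi_\lambda$ in the eigenspace of $\lambda$, we obtain

$$\begin{aligned}\Psi\Big((c+\sigma_0)\mathbf 1+\sum_{\lambda\ne1}\xi_\lambda,\,0\Big)&=-\nu D\Big(\sigma_0^2+\sum_{\lambda\ne1}\chi_\lambda\|\xi_\lambda\|^2\Big)+\text{higher order terms},\\ \Psi(c\mathbf 1,h)&=D\tau\langle h\rangle+O(\|h\|^2).\end{aligned}\tag{13}$$

Consider next the exit. For $h$ in the eigenspace of $\lambda\ne1$, the first order displacement of the unstable curve is a scalar multiple of $h$. This holds for each $\beta_m(0,u,h)$ by Eq. (6), and hence for the limit. Follow the curve along the heteroclinic orbit. Near $q$ it takes the form $s(z)\mathbf 1+r(z)h+O(\|h\|^2)$, with $r$ smooth.

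Continue from $z_j=\Gamma^{-j}z_*$ for $2j$ more steps. We land on $q$, and by Eq. (10) the response there is

$$U(z_*)+\big(r(z_j)-U(z_j)\big)\prod_{i=1}^{j}A(s(z_i)).$$

The product is either zero for large $j$, or asymptotic to a nonzero multiple of $A(q)^j$. By Eq. (9), the second term tends to zero if the product vanishes or $r(0)=U(0)$. Otherwise its modulus tends to infinity. In both cases Eq. (11) shows that the response differs from $\rho$ for large $j$. One $j$ serves for all $\lambda\ne1$.

We have thus found a small $u_*$ and a time $t_2$ such that

$$\Theta(u,h)=F_h^{t_2}\big((s_*+u)\mathbf 1+\beta(u,h)\big)-\mathbf q(h)$$

vanishes at $(u_*,0)$. At that point $\partial_u\Theta$ is a nonzero multiple of $\mathbf 1$, and $\partial_h\Theta$ restricts to an isomorphism of $X$.

(iv) Finally we close the loop. Let $(\sigma,\xi)$ again be the coordinates of $F_h^{t_1}(w)$, and put $\Psi_m=\sigma-\alpha_m(\xi,u,h)$. Consider the $2N+1$ equations

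$$\nabla_w\Psi_m=0,\qquad\Psi_m=0,\qquad F_h^{t_2}\big((s_*+u)\mathbf 1+\beta_m(\xi,u,h)\big)=Z_n(w)\tag{14}$$

in the $2N+1$ unknowns $(w,u,h)$. As $m,n\to\infty$ they converge to

$$\nabla_w\Psi=0,\qquad\Psi=0,\qquad\Theta=0.$$

By Eq. (3) the convergence is uniform near $(c\mathbf 1,u_*,0)$, and uniform in $T$.

This point is a nondegenerate solution of the limiting system. To check this, take a vector $(dw,du,dh)$ in the kernel of the linearization. The second equation gives $\langle dh\rangle=0$, by Eqs. (11) and (13). The third then gives $du=0$ and $dh=0$. The first gives $dw=0$, because the quadratic form in Eq. (13) is nondegenerate.

By degree theory, Eqs. (14) have a solution arbitrarily close to this point, for all large $m,n$ and every $T$. The last two equations say that $w$ returns to itself after $t_1+\ell m+t_2+2n+T$ steps, the last $T$ of which follow the words.

The first equation gives stability. It says that the whole range of $DF_h^{t_1}(w)$ is tangent to the hypersurface $\sigma=\alpha_m(\xi,u,h)$. The map $F_h^{\ell m}$ sends the point of this hypersurface with coordinate $\xi$ to $(u,\beta_m(\xi,u,h))$. So every perturbation of $w$ is subject to the contraction (12). Since $\|DF_h\|\le4$ on the phase space, the Jacobian of the cycle has norm at most

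$$4^{\,t_1+t_2+2n+T}\,e^{-K\ell m}.$$

Fix a large $n$, put $m=\lceil2T/(K\ell)\rceil$, and let $T\to\infty$. The bound tends to zero. The number of steps outside the words is $2\theta T/3+O(1)$.

Apart from the common prefix, these steps are spent near $S$ or near two finite diagonal orbits containing no fixed point of $f$. In each of them all nodes rise or all nodes fall. Hence $(\ast)$ applies, and the theorem is proved. $\square$

Some comments on the scope of the result are in order. The detuning is chosen for the partition and is not random. The windows and basins that we guarantee are very small, which is consistent with the turbulence seen from random initial conditions [1,2]. We do not determine which patterns occur for exactly identical maps. Nor do we determine which are selected at the larger couplings where Ref. [1] observed clusters.

The primes serve only to separate the blocks, and the loop can be closed for any words built from $LH$ and $LMH$. For two blocks, the words $(LH)^{j+3}$ and $LMH(LH)^jLMH$ give antiphase clusters with $d_{ij}$ as close to one as desired.

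In conclusion, every partition of every connected network is the cluster pattern of an attracting periodic orbit, arbitrarily close to a network of identical, weakly coupled chaotic logistic maps. With nonlinear coupling, stability comes from a simultaneous passage of all nodes through the critical point. With linear coupling, it comes from a fold that erases the mean perturbation, followed by a synchronous cycle that damps all the other modes. In both cases ideal self-organized clusters, ideal driven clusters and all mixtures of the two occur on the same network, at parameters arbitrarily close to one another.
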